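\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}

\title{Rank two vector bundles on $\PP^4$ in positive characteristic from three polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Indecomposable vector bundles of small rank on projective spaces are scarce;
see \cite{OSS} for background. Hartshorne \cite{Ha} conjectured that every
rank two bundle on $\PP^n$ splits once $n$ is large. On $\PP^4$ one has the
bundle of Horrocks and Mumford \cite{HM}, and in characteristic two the
examples of Tango \cite{Ta} and Horrocks \cite{Ho}. Mohan Kumar \cite{Ku} found
infinitely many examples in each positive characteristic. His result is the
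following.

\begin{theorem}
Let $K$ be a field of characteristic $p>0$, and let $k,l,N$ be positive
integers with $p(k+l)=(p-1)N+1$. There is an indecomposable vector bundle $E$
of rank two on $\PP^4_K$ with
\[
c_1(E)=-1-p(k+l+1),\qquad c_2(E)=p(p+1)(k+l)+p^2kl.
\]
For every $p$, infinitely many of these bundles satisfy $c_1^2>4c_2$.
\end{theorem}

The proof in \cite{Ku} passes through a correspondence between bundles on
$\PP^4$ and bundles with a nilpotent endomorphism on $\PP^3$. The bundle on
$\PP^3$ is assembled from $p$ Serre extensions on non-reduced curves, with
compatible maps between them. Kumar, Peterson and Rao \cite{KPR} later gave
another construction of rank two bundles on $\PP^4$ in characteristic $p$. They
form a bundle of larger rank by a modification along a divisor, and then lower
the rank by finding suitable subbundles and quotients (see the account in
\cite{Ba}).

In this paper we take $E$ to be a twist of the sheaf of relations among three
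explicit forms. For $p=2$ and $k=l=1$ the forms are
\[
x^2(xz^2+yt^2)+t^4w,\qquad y^2(xz^2+yt^2)+z^4w,\qquad w^3.
\]
Two polynomial identities show that on each coordinate chart one of the three
forms is redundant, so the sheaf is locally free. Inspecting one monomial
shows that it does not split. No auxiliary bundle or splitting criterion is
needed. The same forms also give the bundles on $\PP^3$ whose existence is
proved in \cite{Ku} (section \ref{three}).

The form $A$ used below, the relation among $k,l,N$, and the idea of exploiting
$A^p$ are Mohan Kumar's, and our forms were found by unwinding his
construction. The first two forms displayed above occur as one of the twelve
columns of a matrix which Abo and Peterson \cite[\S3]{AP} computed for his
bundle in that case. Ran and Rathmann \cite{RR} use the same Frobenius identity
to construct bundles on $\PP^n\times\PP^n$. The passage from three forms to a
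rank two sheaf is classical; a recent treatment is \cite{JMNR}. What I have not
seen before is that these three forms alone define such a bundle, and the
resulting proof.

\section{General remarks}

Let $S=K[x_0,\dots,x_n]$ with $n\ge2$. Let $f_1,f_2,f_3\in S$ be nonzero forms
of degrees $d_1,d_2,d_3$. Write $I$ for the ideal they generate and $\cI$ for
its sheaf on $\PP^n$. Their \emph{sheaf of relations} $F$ is defined by the
exact sequence
\begin{equation}\label{syz}
0\to F\to\bigoplus_{i=1}^3\cO(-d_i)\xrightarrow{(f_1,f_2,f_3)}\cI\to0 .
\end{equation}
We need two standard observations.

\begin{lemma}\label{free}
Suppose that for each $j$ the ideal $I[1/x_j]$ is generated by two of the
$f_i$. Then $F$ is a vector bundle of rank two.
\end{lemma}

\begin{proof}
Set $x_j=1$, so that we work in a polynomial ring. After renumbering,
$f_3=r_1f_1+r_2f_2$. If $g=\gcd(f_1,f_2)$, then $(r_1,r_2,-1)$ and
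$(f_2/g,-f_1/g,0)$ form a basis of the module of relations.
\end{proof}

\begin{lemma}\label{nonsplit}
Suppose that a form $g$ of degree $m$ lies in $I[1/x_j]$ for each $j$, but not
in $I$. Then $H^1(F(m))\ne0$, so $F$ is not a direct sum of line bundles.
\end{lemma}

\begin{proof}
The form $g$ is a global section of $\cI(m)$ which is not in the image of
$\bigoplus H^0(\cO(m-d_i))$. By (\ref{syz}) it gives a nonzero class in
$H^1(F(m))$. Line bundles on $\PP^n$ have no $H^1$.
\end{proof}

\section{The Construction}

Let $K,k,l,N$ be as in the Theorem. Since $(p-1)N=p(k+l)-1\ge(p-1)(k+l)$, we
have $N>k$ and $N>l$. In $S=K[x,y,z,t,w]$ put
\[
a=x^k,\quad b=y^l,\quad u=z^{N-k},\quad v=t^{N-l},\quad A=au+bv,
\]
and
\[
P=a^pA+v^pw,\qquad Q=b^pA-u^pw,\qquad I=(P,\,Q,\,w^{p+1}).
\]
The relation $p(k+l)=(p-1)N+1$ says exactly that $P$ and $Q$ are homogeneous.
Their degrees are $N+pk$ and $N+pl$.

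\begin{claim}\leavevmode
\begin{enumerate}
\item $u^pP+v^pQ=A^{p+1}$ and $b^pP-a^pQ=A^pw$.
\item After inverting any one variable, $I$ contains $Aw^p$ and is generated
by two of $P,Q,w^{p+1}$, as follows.
\[
\begin{array}{c|l}
\text{variable inverted}&\text{the ideal }I\\ \hline
x\text{ or }w&(P,w^{p+1})\\
y&(Q,w^{p+1})\\
t&(P,Q)=(P,A^{p+1})\\
z&(P,Q)=(Q,A^{p+1})
\end{array}
\]
\item $Aw^p\notin I$.
\end{enumerate}
\end{claim}

These are checked in section \ref{proofs}. Let $Z\subset\PP^4$ be the subscheme
defined by $I$, and define $E$ by
\begin{equation}\label{E}
0\to E\to\cO(-pk)\oplus\cO(-pl)\oplus\cO(N-p-1)
\xrightarrow{(P,\,Q,\,w^{p+1})}\cI_Z(N)\to0 .
\end{equation}
Thus $E(-N)$ is the sheaf of relations among $P,Q,w^{p+1}$. By Claim 2 and
Lemma \ref{free}, $E$ is a vector bundle of rank two. By Claims 2 and 3 and
Lemma \ref{nonsplit}, $H^1(E(p))\neq0$ and $E$ is not a sum of two line
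bundles. So $E$ is indecomposable.

\subsection{Computation of Chern classes}

We have $A^{p+1},w^{p+1}\in I\subset(A,w)$. So $Z$ has the same support as the
surface $Y$ of degree $N$ defined by $A=w=0$. No component of $Y$ lies in
$x=0$, because $x$ does not divide $A$. Where $x\ne0$, the ideal of $Y$ is
$(P,w)$ and that of $Z$ is $(P,w^{p+1})$, and $w$ is a nonzerodivisor modulo
$P$. Hence $\deg Z=(p+1)N$.

Let $h$ be the hyperplane class; we compute modulo $h^3$. For a subscheme $Z$
of codimension two one has $c_1(\cI_Z)=0$ and $c_2(\cI_Z)=[Z]$
\cite[Example 15.3.1]{Fu}. Twisting a sheaf of rank one does not change $c_2$,
so
\[
c(\cI_Z(N))\equiv1+Nh+(p+1)Nh^2\equiv\frac{1+(N-p-1)h}{1-(p+1)h}.
\]
Now (\ref{E}) gives
\[
c(E)\equiv(1-pkh)(1-plh)(1-(p+1)h),
\]
and these are the Chern classes stated in the Theorem. Finally take, as in
\cite{Ku}, $k=1$, $l=(p-1)s$ and $N=ps+1$ with $s\ge1$. Then
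\[
c_1^2-4c_2=\bigl(p(p-1)s-1\bigr)^2-4p^2(p-1)s,
\]
which tends to $+\infty$ with $s$. This proves the Theorem.

\subsection{Bundles on $\PP^3$}\label{three}

This subsection is not needed for the Theorem. The construction in \cite{Ku}
yields a further statement, for every integer $d$:

\medskip\noindent
\emph{There are a vector bundle $M$ of rank $p+1$ on $\PP^3$ which is not a sum
of line bundles, a nilpotent map $\phi:M\to M(d)$, and a map $\psi:G\to M$ from
a sum of two line bundles, such that $\phi(M(-d))+\psi(G)=M$.}

\medskip
To recover it, choose any integers $N>k,l\ge1$ with $p(k+l)=(p-1)N+d$; for
example $N=d+pm$ and $k+l=d+(p-1)m$ with $m$ large. The condition $4pkl>d^2$
of \cite{Ku} is not required. Give $w$ degree $d$. Then $P$ and $Q$ are again
homogeneous of degrees $N+pk$ and $N+pl$. Claims 1--3 still hold, since their
proofs do not use the grading.

The ring $B=S/(w^{p+1})$ is a graded free module over $R=K[x,y,z,t]$ with basis
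$1,w,\dots,w^p$. Its sheaf on $\PP^3$ is $\cB=\bigoplus_{i=0}^p\cO(-id)$. Let
$M$ be the image and $M'$ the kernel of
\[
V=\cB(-pk)\oplus\cB(-pl)\xrightarrow{(P,\,Q)}\cB(N).
\]
Let $\phi$ be multiplication by $w$, so that $\phi^{p+1}=0$. Let $\psi$ be the
restriction of $(P,Q)$ to $G=\cO(-pk)\oplus\cO(-pl)\subset V$. Since
$V=G+wV(-d)$, we have $M=\psi(G)+\phi(M(-d))$. Two assertions remain.

\begin{claim}\leavevmode
\begin{enumerate}\setcounter{enumi}{3}
\item $M$ is a vector bundle of rank $p+1$.
\item $M$ is not a direct sum of line bundles.
\end{enumerate}
\end{claim}

\section{Proofs of the claims}\label{proofs}

\begin{enumerate}
\item Expanding gives
\[
u^pP+v^pQ=(a^pu^p+b^pv^p)A,\qquad b^pP-a^pQ=(a^pu^p+b^pv^p)w,
\]
and $a^pu^p+b^pv^p=A^p$ in characteristic $p$.

\item If $w$ is inverted, then $w^{p+1}$ is a unit and there is nothing to
prove.

If $x$ is inverted, then $a$ is a unit, so $A$ is a multiple of $w$ modulo
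$P$. Hence $Aw^p$ and $A^pw$ lie in $(P,w^{p+1})$. By the second identity, so
does $Q$.

If $t$ is inverted, then $v$ is a unit, so $w$ is a multiple of $A$ modulo
$P$. Hence $Aw^p$ and $w^{p+1}$ lie in $(P,A^{p+1})$. By the first identity,
this ideal equals $(P,Q)$.

For $y$ and $z$, repeat these two arguments with $P$ and $Q$ exchanged, using
the units $b$ and $u$ respectively.

\item The ideal $I$ is contained in the monomial ideal
$(a^p,b^p,u^p,v^p,w^{p+1})$. Since $p\ge2$, none of these five monomials
divides the term $auw^p$ of $Aw^p$.

\item The form $P$ is a nonzerodivisor on $B$, since it is nonzero modulo $w$
and $R$ is a domain. Where $x\ne0$, Claim 2 shows that $M$ is generated over
$\cB$ by $P$, so it is free of rank $p+1$. Where $t\ne0$, we can solve $P=0$
for $w$, and Claim 2 gives $(S/I)[1/t]\cong R[1/t]/(A^{p+1})$. So on this
chart $\cB(N)/M$ is a torsion sheaf of projective dimension at most one, and
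$M$ is locally free of rank $p+1$. The charts $y\ne0$ and $z\ne0$ are treated
in the same way with $Q$.

\item By Claim 4, $M'$ is a subbundle of $V$ of rank $p+1$. By Claims 2 and 3,
$Aw^p$ is a global section of $M(pd)$ which does not lift to $V(pd)$. Hence
$H^1(M'(pd))\ne0$, and $M'$ is not a sum of line bundles. It is enough to show
that $M$ is a twist of the dual of $M'$.

Pair local sections $(f,g)$ and $(f',g')$ of $V$ by taking the coefficient of
$w^p$ in $fg'-gf'$. Using the basis $1,w,\dots,w^p$, one sees that this is a
perfect pairing with values in $L=\cO(-p(k+l+d))$. It vanishes on
$M'\times M'$, because $P$ is a nonzerodivisor and
\[
P(fg'-gf')=g'(fP+gQ)-g(f'P+g'Q).
\]
So it induces a surjection $M=V/M'\to(M')^*\otimes L$. Both bundles have rank
$p+1$, so this is an isomorphism.
\end{enumerate}

\section{Characteristic zero case}

The proofs above use only two facts about $p$: the identity
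$A^p=a^pu^p+b^pv^p$, and the inequality $p\ge2$ in Claim 3. They therefore
remain valid with any power $p^e$, $e\ge1$, in place of $p$.

In characteristic zero the identity holds only for the exponent one. Then
$P=aA+vw$ and $Q=bA-uw$, with $w$ of degree $k+l$. Claims 1 and 2 survive, but
Claim 3 fails, since $Aw=bP-aQ$. In fact $P,-Q,w^2$ are the maximal minors of
\[
\begin{pmatrix}w-ab&a^2&-v\\-b^2&w+ab&u\end{pmatrix},
\]
so their module of relations is free by the Hilbert--Burch theorem. Thus this
construction gives no indecomposable bundle in characteristic zero. The last
section of \cite{Ku} gives a more general obstruction in that case, which we
neither use nor reprove.

\begin{thebibliography}{JMNR}

\bibitem[AP]{AP} H. Abo and C. Peterson, \emph{Implementation of Kumar's
correspondence}, arXiv:math/0601423.

\bibitem[Ba]{Ba} M. Bahtiti, \emph{Fibr\'e vectoriel de rang $2n+1$ sur
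l'espace $\PP^{2n+2}$}, arXiv:1601.01769.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, second edition,
Springer, 1998.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Varieties of small codimension in
projective space}, Bull. Amer. Math. Soc. 80 (1974), 1017--1032.

\bibitem[Ho]{Ho} G. Horrocks, \emph{Construction of bundles on $\PP^n$}, in
Les \'equations de Yang--Mills, Ast\'erisque 71--72 (1980).

\bibitem[HM]{HM} G. Horrocks and D. Mumford, \emph{A rank 2 vector bundle on
$\PP^4$ with 15,000 symmetries}, Topology 12 (1973), 63--81.

\bibitem[JMNR]{JMNR} M. Jardim, F. Monteiro, A. Nasrollah Nejad and Z. Ramos,
\emph{Numerical invariants for three-generated ideals}, arXiv:2609.12253.

\bibitem[Ku]{Ku} N. Mohan Kumar, \emph{Construction of rank two vector bundles
on $\PP^4$ in positive characteristic}, Invent. Math. 130 (1997), 277--286;
arXiv:alg-geom/9511019.

\bibitem[KPR]{KPR} N. Mohan Kumar, C. Peterson and A. P. Rao,
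\emph{Construction of low rank vector bundles on $\PP^4$ and $\PP^5$},
J. Algebraic Geom. 11 (2002), 203--217.

\bibitem[OSS]{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector
Bundles on Complex Projective Spaces}, Birkh\"auser, 1980.

\bibitem[RR]{RR} Z. Ran and J. Rathmann, \emph{A family of indecomposable
rank-$n$ vector bundles on $\PP^n\times\PP^n$ in positive characteristics},
arXiv:2503.24339.

\bibitem[Ta]{Ta} H. Tango, \emph{On morphisms from projective space $\PP^n$ to
the Grassmann variety $\mathrm{Gr}(n,d)$}, J. Math. Kyoto Univ. 16 (1976),
201--207.

\end{thebibliography}
\end{document}
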